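\documentclass[fleqn, reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\Tr{{\rm Tr}}
\def\id{{\rm id}}

\numberwithin{equation}{section}

\title[Factorization Property for Easy Quantum Groups]
{Kirchberg's Factorization Property for \\ Easy Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which orthogonal easy quantum groups have discrete duals with Kirchberg's factorization property. All those that are not group-theoretical do. The group-theoretical ones reproduce the behaviour of arbitrary countable groups: some are hyperlinear without the factorization property, and some, defined by finitely many partitions, are not hyperlinear. We also show that the factorization property is not invariant under monoidal equivalence.
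\end{abstract}

\maketitle

\section{Introduction}

In \cite{Wass}, Wassermann used the finite quotients of the free group ${\mathbb F}_2$ to prove that its left and right regular representations combine into a representation of $C^*({\mathbb F}_2)\otimes_{\rm min}C^*({\mathbb F}_2)$. Kirchberg \cite{Kirch} named this the {\em factorization property} and characterized it by amenability of the canonical trace. The property lies between residual finiteness and hyperlinearity. Thom \cite{Thom} found hyperlinear groups without it, and Alekseev, Liu and Thom \cite{ALT} recently proved that some groups are not even hyperlinear.

The same three properties make sense for the discrete dual of a compact quantum group of Kac type. For Wang's universal quantum groups $U_n^+$ and $O_n^+$ \cite{Wang} with $n\neq3$, residual finiteness is due to Chirvasitu \cite{Chir15}, hyperlinearity to Brannan, Collins and Vergnioux \cite{BCV}, and the factorization property to Bhattacharya and Wang \cite{BW}, who asked which other quantum groups of Kac type have it. The case $n=3$ was settled in \cite{Chir20}, and it was shown in \cite{BBCW} that residual finiteness implies the factorization property. The quantum permutation and reflection groups were treated in \cite{BCF}. From there, residual finiteness was carried over to the monoidally equivalent quantum automorphism groups in \cite{BEHY}.

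These results are all positive, and they suggest two general questions. The quantum groups $O_n^+$, $S_n^+$ and $H_n^+$ belong to the class of orthogonal {\em easy} quantum groups of Banica and Speicher \cite{BS}, whose intertwiners and Haar traces are described by set partitions. Does the whole class have the factorization property? And does the property depend only on the representation category? We answer both questions by proving the following.

\begin{enumerate}
\item[(A)] The dual of every orthogonal easy quantum group that is not group-theoretical is residually finite, and so has the factorization property (Theorem \ref{thmA}).
\item[(B)] For every countable group $H$ there is a group-theoretical series $(G_n)$ of easy quantum groups such that, for all $n\geq3$, $L^\infty(G_n)$ contains $L(H)$, and $\hat G_n$ has the factorization property, or is hyperlinear, exactly when the same is true of $H$ (Theorem \ref{thmB}). In particular, there is a finitely generated category of partitions for which $L^\infty(G_n)$ is not Connes embeddable for any $n\geq3$.
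\item[(C)] There is an easy quantum group whose dual has the factorization property and which is monoidally equivalent to a quantum group of Kac type whose dual does not (Theorem \ref{thmC}).
\end{enumerate}

Our starting point is the classification of Raum and Weber \cite{RW15,RW16}. They also showed, using varieties of groups, that the class is uncountable. In (A) the case not covered by earlier results is their hyperoctahedral series generated by the partitions $\pi_k$. The proof of (B) adapts the wreath product embedding of B.~H.~Neumann and H.~Neumann \cite{NN}. Its main point is that $H$ survives when the relations are made invariant under all identifications of generators. For (C) we feed Deligne's central extension \cite{Del} into the same construction.

The counterexamples transfer known phenomena from groups, and give no new proof that non-hyperlinear groups exist. We were not able to prove the analogue of (C) for hyperlinearity, nor to settle the deeper problem of identifying $L^\infty(U_n^+)$; see the end of the paper.

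Section 2 contains the definitions and the results that we quote. Section 3 proves (A) by means of edge colorings of a tree. Sections 4 and 5 prove (B) and (C).

\section{Preliminaries}

All compact quantum groups are of Kac type and all discrete groups are countable. For a compact quantum group $G$ we write $\cA_G$ for its Hopf $*$-algebra, $C(G)$ for the universal $C^*$-completion, $h_G$ for the Haar trace and $L^\infty(G)$ for the associated von Neumann algebra. We put $[n]=\{1,\dots,n\}$ and assume $n\geq2$ throughout.

A trace on a $C^*$-algebra $A\subset B({\mathcal H})$ is {\bf amenable} if it extends to an $A$-central state on $B({\mathcal H})$. Amenable traces are stable under convex combinations and under composition with unital $*$-homomorphisms \cite[Chapter 6]{BO}.

\begin{definition}
(cf. \cite{Chir15,BW,BCV}) The discrete dual $\hat G$ is {\bf residually finite} if the finite dimensional $*$-representations of $\cA_G$ separate its points. It has the {\bf factorization property} if $h_G$ is amenable on $C(G)$. It is {\bf hyperlinear} if $L^\infty(G)$ embeds, preserving the trace, in an ultrapower of the hyperfinite II$_1$ factor.
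\end{definition}

Each of these properties implies the next \cite{BBCW,BW}.

\begin{theorem} \label{known}
{\rm (\cite{Chir15,Chir20,BCF,BDV})}
The duals of $O_n^+$, $S_n^+$ and $H_n^+$ are residually finite. For the half-liberated quantum group $O_n^*$, every irreducible representation of $C(O_n^*)$ has dimension at most two.
\end{theorem}

\begin{theorem} \label{adel}
{\rm (\cite{ADEL})}
Let $A_1$, $A_2$ be finite dimensional $C^*$-algebras with a common unital subalgebra $A_0$. If $A_1$ and $A_2$ have faithful tracial states that agree on $A_0$, then the full amalgamated free product $A_1*_{A_0}A_2$ is residually finite dimensional.
\end{theorem}

We need some standard permanence properties for groups.

\begin{lemma} \label{perm}
The class of groups with the factorization property and the class of hyperlinear groups are closed under subgroups and increasing unions. A group belongs to either class if it is residually in that class, or if it has a normal subgroup in that class with amenable quotient.
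\end{lemma}

\begin{proof}
For hyperlinearity see \cite{CL,BSas}. By \cite[Theorem 6.2.7]{BO} and Stinespring's theorem, $\Gamma$ has the factorization property if and only if for all finite $E\subset\Gamma\setminus\{e\}$ and $\epsilon>0$ there are a unitary representation $\pi$ and a finite rank projection $P\neq0$ with
$$
\|[\pi(g),P]\|_2\leq\epsilon\|P\|_2, \qquad |\Tr(P\pi(g))|\leq\epsilon\,\Tr(P), \qquad g\in E.
$$
Restricting such pairs handles subgroups, and taking tensor products handles the residual statement. If $\Gamma_0<\Gamma$ and $s:\Gamma/\Gamma_0\to\Gamma$ is a section, a representation $\pi$ of $\Gamma_0$ induces the representation
$$
g\cdot(\delta_x\otimes\xi)=\delta_{gx}\otimes\pi(s(gx)^{-1}gs(x))\xi
$$
of $\Gamma$. For a finite set $\Phi\subset\Gamma/\Gamma_0$ use the projection $1_\Phi\otimes P$, where $(\pi,P)$ is chosen for the nontrivial elements $s(gx)^{-1}gs(x)$ with $g\in E$, $x\in\Phi$. For an increasing union take $\Gamma_0\supset E$ and let $\Phi$ be the base coset. For an amenable quotient let $\Phi$ be a F{\o}lner set.
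\end{proof}

Next we recall easy quantum groups \cite{BS}. A partition $p$ of $k$ upper and $l$ lower points defines a map $T_p:(\CC^n)^{\otimes k}\to(\CC^n)^{\otimes l}$. Its matrix entry at a pair of multi-indices is $1$ if the indices are constant on the blocks of $p$, and $0$ otherwise. A {\bf category of partitions} $\cC$ is a set of partitions that contains the identity and pair partitions and is closed under tensor product, composition and adjoint. The associated {\bf easy quantum group} $G_n\subset O_n^+$ is defined by the relations $T_pu^{\otimes k}=u^{\otimes l}T_p$, $p\in\cC$. It suffices to impose them for generators of $\cC$.

We describe partitions by words, with one letter for each block. A category is {\bf group-theoretical} if it contains the partition with upper row $aab$ and lower row $baa$. Let $\pi_k$ be the partition whose upper and lower rows both read $a_1\cdots a_ka_k\cdots a_1$. We write $H_n^{\diamond k}$ for the easy quantum group of the category generated by $\pi_k$, and $H_n^{\diamond\infty}$ for that of the category generated by all the $\pi_k$. Thus $H_n^{\diamond1}=H_n^+$.

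\begin{theorem} \label{classif}
{\rm (\cite{Web,RW16}, and \cite{Raum,Web} for the last sentence)}
If $\cC$ is not group-theoretical, then $G_n$ is a quantum subgroup of $O_n^*$, or $H_n^{\diamond k}$ for some $1\leq k\leq\infty$, or one of
$$
O_n^+,\quad S_n^+,\quad B_n^+,\quad S_n'^+,\quad B_n'^+,\quad B_n^{\#+}.
$$
The Hopf $*$-algebras of the last four are isomorphic, in this order, to
$$
\cA_{O_{n-1}^+},\quad \cA_{S_n^+}\otimes\CC[\ZZ_2],\quad \cA_{O_{n-1}^+}\otimes\CC[\ZZ_2],\quad \cA_{O_{n-1}^+}*\CC[\ZZ_2].
$$
\end{theorem}

Let $W_\infty$ be the free product of copies of $\ZZ_2$ with generators $a_1,a_2,\dots$, and let $W_n=\langle a_1,\dots,a_n\rangle$. A map $\varphi$ between index sets defines a homomorphism $a_i\mapsto a_{\varphi(i)}$, also denoted by $\varphi$. Call a normal subgroup of $W_\infty$ {\bf invariant} if every $\varphi:\NN\to\NN$ maps it into itself.

\begin{theorem} \label{semidirect}
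{\rm (\cite{RW15})}
For a group-theoretical category $\cC$, let $N\subset W_\infty$ be the set of words obtained by labelling the blocks of the one-row partitions in $\cC$ by letters $a_i$. Then $\cC\mapsto N$ is a bijection onto the invariant normal subgroups of $W_\infty$. If $\Gamma_n=W_n/(N\cap W_n)$, with generators $g_i$, then
$$
\cA_{G_n}=\CC[\Gamma_n]\otimes C(S_n), \qquad u_{ij}=g_i\otimes 1_{\{\sigma:\ \sigma(j)=i\}}.
$$
\end{theorem}

Here $u_{ij}\mapsto\delta_{ij}g_i$ is a surjection of Hopf $*$-algebras onto $\CC[\Gamma_n]$, and $\Gamma_n$ is called the {\bf diagonal group}. The Haar trace is the tensor product of the canonical trace and the uniform measure. Hence $C(G_n)$ and $L^\infty(G_n)$ are finite direct sums of copies of $C^*(\Gamma_n)$ and $L(\Gamma_n)$ with their canonical traces, which gives the following.

\begin{corollary} \label{reduction}
In the group-theoretical case, $\hat G_n$ has the factorization property, or is hyperlinear, if and only if the same is true of $\Gamma_n$.
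\end{corollary}

\section{Easy Quantum Groups That Are Not Group-Theoretical}

In this section we write $C(H_n^{\diamond k})$ as a crossed product and deduce that the dual of $H_n^{\diamond k}$ is residually finite. For $I,J\in[n]^l$ put $u_{IJ}=u_{i_1j_1}\cdots u_{i_lj_l}$.

\begin{lemma} \label{partialiso}
$C(H_n^{\diamond k})$ is the quotient of $C(O_n^+)$ by the relations saying that every product of at most $k$ generators is a partial isometry.
\end{lemma}

\begin{proof}
Capping the two middle points in both rows of $\pi_l$ gives $\pi_{l-1}$. So the category contains $\pi_l$ for all finite $l\leq k$. The map $T_{\pi_l}$ is the projection onto the span of the palindromic basis vectors of $(\CC^n)^{\otimes 2l}$. It therefore commutes with $u^{\otimes 2l}$ if and only if $u_{IJ}u_{I'J'}^*=0$ whenever exactly one of the equalities $I=I'$, $J=J'$ holds.

Put $q_{IJ}=u_{IJ}^*u_{IJ}$. The relation $u_{IJ}u_{I'J'}^*=0$ is equivalent to $q_{IJ}q_{I'J'}=0$. Since $u$ is orthogonal, $\sum_Iq_{IJ}=\sum_Jq_{IJ}=1$. Finally, positive elements with sum $1$ are pairwise orthogonal if and only if they are projections.
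\end{proof}

Let $T$ be the Cayley tree of $W_n$, with edges $\{g,ga_i\}$ and with $W_n$ acting on the left. Write $o$ for the vertex $e$ and $\varepsilon_i$ for the edge $\{e,a_i\}$. For $2\leq k\leq\infty$, let $B_k$ be the universal unital $C^*$-algebra generated by projections $p_\eta^j$, where $\eta$ is an edge and $j\in[n]$, subject to the following relations:
\begin{enumerate}
\item[(a)] $\sum_jp_\eta^j=1$ for each edge $\eta$;
\item[(b)] $\sum_{\eta\ni x}p_\eta^j=1$ for each vertex $x$ and each $j$;
\item[(c)] $p_\eta^j$ and $p_{\eta'}^{j'}$ commute if $\eta$ and $\eta'$ lie on a path with at most $k$ edges.
\end{enumerate}
Every automorphism of $T$ acts on $B_k$. Crossed products are full, and $v_g$ denotes their canonical unitaries.

\begin{proposition} \label{crossed}
For $2\leq k\leq\infty$, the assignment $u_{ij}\mapsto p_{\varepsilon_i}^jv_{a_i}$ is an isomorphism of $C(H_n^{\diamond k})$ onto $B_k\rtimes W_n$.
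\end{proposition}

\begin{proof}
Since $a_i$ fixes the edge $\varepsilon_i$, the elements $u_{ij}=p_{\varepsilon_i}^jv_{a_i}$ are self-adjoint. By (a) and (b) they form an orthogonal matrix. If $\eta_1,\dots,\eta_l$ are the edges of the walk from $o$ spelled by $I$, then
\begin{equation} \label{walk}
u_{IJ}=p_{\eta_1}^{j_1}\cdots p_{\eta_l}^{j_l}\,v_{a_{i_1}\cdots a_{i_l}}.
\end{equation}
For $l\leq k$ this is a partial isometry by (c). So the homomorphism exists by Lemma \ref{partialiso}.

To construct the inverse we work in $C(H_n^{\diamond k})$. There the $u_{ij}$ are self-adjoint partial isometries, and the projections $u_{ij}^2$ sum to $1$ along each row and column. Hence $v_{a_i}=\sum_ju_{ij}$ is a self-adjoint unitary that commutes with $u_{ij}^2$, and $u_{ij}=u_{ij}^2v_{a_i}$. We obtain a representation $v$ of $W_n$. The stabilizer of $\varepsilon_i$ is $\{e,a_i\}$, so
$$
p^j_{g\varepsilon_i}=v_gu_{ij}^2v_g^*
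$$
is well defined. These projections satisfy (a), (b) and (\ref{walk}).

We prove (c) by induction on the length $l\geq2$ of a path $\eta_1,\dots,\eta_l$, which we may assume starts at $o$. Let $M=p_{\eta_2}^{j_2}\cdots p_{\eta_{l-1}}^{j_{l-1}}$, with $M=1$ if $l=2$. By induction $M$, $P=p_{\eta_1}^{j_1}M$ and $Q=Mp_{\eta_l}^{j_l}$ are products of commuting projections. By (\ref{walk}), $PQ$ is a partial isometry. Thus $PQ(1-P)QP=PQP-(PQP)^2=0$, and $P$ commutes with $Q$. This means that
$$
p_{\eta_1}^{j_1}Mp_{\eta_l}^{j_l}=p_{\eta_l}^{j_l}Mp_{\eta_1}^{j_1}.
$$
Summing over $j_2,\dots,j_{l-1}$ gives (c). We now have a homomorphism from $B_k\rtimes W_n$ to $C(H_n^{\diamond k})$, and the two maps are mutually inverse on generators.
\end{proof}

For a subtree $S\subset T$, let $\Omega_S$ be the set of colorings of its edges by $[n]$ in which adjacent edges have different colors.

\begin{proposition} \label{finitek}
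For $2\leq k<\infty$, the $C^*$-algebra $C(H_n^{\diamond k})$ is residually finite dimensional.
\end{proposition}

\begin{proof}
Let $r=\lfloor k/2\rfloor\geq1$. Let $T'$ be the barycentric subdivision of $T$; its nodes are the vertices and edges of $T$. To a vertex $x$ attach the ball $S_x\subset T$ of radius $r$ around $x$. To an edge $\varepsilon=\{x,y\}$ attach $S_\varepsilon=S_x\cap S_y$ if $k$ is even, and $S_\varepsilon=S_x\cup S_y$ if $k$ is odd. Two edges lie on a path of length at most $k$ exactly when they lie in a common $S_z$.

For a fixed edge $\eta$, the nodes $z$ with $\eta\subset S_z$ span a subtree of $T'$. Indeed, the vertices among them form an intersection of two balls. An edge is among them when both its ends are (for even $k$), or when at least one end is (for odd $k$).

Put $D_z=C(\Omega_{S_z})$. For adjacent nodes $z,z'$, the algebras $D_z$ and $D_{z'}$ both contain $D_{zz'}=C(\Omega_{S_z\cap S_{z'}})$. By (a)--(c) there are homomorphisms $D_z\to B_k$ that send the indicator function of ``$\eta$ has color $j$'' to $p_\eta^j$. Conversely, let $\theta_z:D_z\to A$ be unital homomorphisms that agree on each $D_{zz'}$. By the preceding paragraph, the image of this indicator function does not depend on $z$. Each of the relations (a)--(c) holds inside a single $D_z$. So the $\theta_z$ come from a unique homomorphism $B_k\to A$.

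The group $\Delta=W_n\rtimes S_n$ acts on $T'$, and the segment from $o$ to $\varepsilon=\varepsilon_1$ is a fundamental domain. Hence $\Delta=\Delta_o*_{\Delta_{o\varepsilon}}\Delta_\varepsilon$ with the finite stabilizers $\Delta_o=S_n$, $\Delta_\varepsilon=\langle a_1\rangle\times S_{n-1}$ and $\Delta_{o\varepsilon}=S_{n-1}$. Let
$$
A=(D_o\rtimes\Delta_o)*_{D_{o\varepsilon}\rtimes\Delta_{o\varepsilon}}(D_\varepsilon\rtimes\Delta_\varepsilon).
$$
There is a natural homomorphism $A\to B_k\rtimes\Delta$. In the other direction, $A$ carries a unitary representation $v$ of $\Delta$. For $z=go$ or $z=g\varepsilon$, the formula $\theta_z(f)=v_g(g^{-1}\cdot f)v_g^*$ defines a homomorphism $D_z\to A$ independently of the choice of $g$. Every pair of adjacent nodes has the form $(go,g\varepsilon)$, so these maps agree on the $D_{zz'}$. They give a covariant homomorphism $B_k\to A$, and hence an inverse of the natural map. Thus $A\cong B_k\rtimes\Delta$.

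If $S'\subset S$ are finite subtrees, all colorings in $\Omega_{S'}$ have the same positive number of extensions to $S$, as one sees by adding one edge at a time. So the uniform measures are compatible. They are also invariant under the stabilizers. They therefore give faithful traces on the two finite dimensional crossed products that agree on the amalgamated subalgebra. By Theorem \ref{adel}, $A$ is residually finite dimensional. So is its subalgebra
$$
C(H_n^{\diamond k})=B_k\rtimes W_n\subset(B_k\rtimes W_n)\rtimes S_n=A. \qedhere
$$
\end{proof}

\begin{proposition} \label{infinitek}
The dual of $H_n^{\diamond\infty}$ is residually finite.
\end{proposition}

\begin{proof}
Here $B_\infty=C(\Omega_T)$. We first show that the colorings with finite $W_n$-orbit are dense in $\Omega_T$. Take a coloring of a ball $S$ around $o$. For each vertex $x$ of $S$, choose a permutation $\sigma_x$ of $[n]$ such that $\sigma_x(i)$ is the color of $\{x,xa_i\}$ whenever this edge is in $S$. Let $W_n$ act on the right on the vertices of $S$, by $x\cdot a_i=xa_i$ if $xa_i\in S$ and $x\cdot a_i=x$ otherwise. Then $\sigma_x(i)=\sigma_{x\cdot a_i}(i)$. So $\{g,ga_i\}\mapsto\sigma_{o\cdot g}(i)$ is a coloring of $T$. It extends the given one and is fixed by the stabilizer of $o$ for this action, which has finite index.

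A nonzero element of $\cA_{H_n^{\diamond\infty}}$ is a finite sum $y=\sum_gf_gv_g$. After multiplying by some $v_g$ we may assume $f_e\neq0$. Choose $\omega$ with finite orbit and $f_e(\omega)\neq0$. As $W_n$ is residually finite, some normal subgroup $L$ of finite index fixes $\omega$ and contains no $g\neq e$ with $f_g\neq0$. Represent the crossed product on $\ell^2(W_n/L)$ by left translation and $f\delta_{gL}=f(g\omega)\delta_{gL}$. Then $\langle y\delta_L,\delta_L\rangle=f_e(\omega)\neq0$.
\end{proof}

\begin{theorem} \label{thmA}
Let $G_n$ be an orthogonal easy quantum group whose category is not group-theoretical. Then $\hat G_n$ is residually finite. In particular, it has the factorization property and is hyperlinear.
\end{theorem}

\begin{proof}
We go through the list in Theorem \ref{classif}. Theorem \ref{known} and Propositions \ref{finitek} and \ref{infinitek} cover all cases except the tensor and free products with $\CC[\ZZ_2]$. The tensor products are direct sums of two copies of the other factor. A nonzero element of $\cA_{O_{n-1}^+}*\CC[\ZZ_2]$ involves only a finite dimensional subspace of $\cA_{O_{n-1}^+}$. It therefore survives in $A*\CC[\ZZ_2]$ for some finite dimensional $C^*$-quotient $A$, and Theorem \ref{adel} applies with $A_0=\CC$.
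\end{proof}

\section{Group-Theoretical Easy Quantum Groups}

In this section we embed an arbitrary group in a diagonal group without changing its approximation properties. Let (P) stand for either the factorization property or hyperlinearity.

Let $D$ be the infinite dihedral group generated by the reflections $b(x)=-x$ and $c(x)=1-x$ of $\ZZ$. It contains all translations. For a group $K$ we work in the unrestricted wreath product $K^\ZZ\rtimes D$. We write $\iota(h)$ for the function with value $h\in K$ at $0$ and value $e$ elsewhere. By Lemma \ref{perm}, if $K$ has (P), then so does every countable subgroup of $K^\ZZ\rtimes D$.

\begin{lemma} \label{perfect}
Every countable group $H$ embeds in a countable perfect group $K$ that is generated by involutions and has {\rm (P)} whenever $H$ does.
\end{lemma}

\begin{proof}
For $h\in H$, let $k_h\in H^\ZZ$ have value $h$ on $x\geq1$ and $e$ on $x\leq0$. Let $E(H)$ be the group generated by $D$ and all the $k_h$. Then
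$$
\iota(h)=(ck_hc)(bk_h^{-1}b)=c\,(k_hck_h^{-1})(k_hbk_h^{-1})\,b.
$$
So $\iota(h)$ lies in the commutator subgroup of $E(H)$ and is a product of involutions. Take for $K$ the union of $H\subset E(H)\subset E(E(H))\subset\cdots$, and apply Lemma \ref{perm}.
\end{proof}

Now let $K$ be any countable perfect group generated by involutions. List generating involutions $h_1,h_2,\dots$ so that each occurs infinitely often. Define $f\in K^\ZZ$ by $f(\pm4^i)=h_i$ for $i\geq1$, and $f(x)=e$ otherwise. Put
$$
\Lambda=\langle f,b,c\rangle\subset K^\ZZ\rtimes D.
$$
The use of a lacunary support goes back to \cite{NN}.

\begin{lemma} \label{lambda}
We have $f^2=(fb)^2=(fc)^4=e$ and $\iota(K)\subset\Lambda$.
\end{lemma}

\begin{proof}
The function $f$ is an involution and commutes with $b$. The support of $f$ consists of even integers and that of $cfc$ of odd integers. So these two involutions commute, and $(fc)^4=e$.

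Let $f_i(x)=f(x+4^i)$. Then $f_i\in\Lambda$ and $f_i(0)=h_i$. For $i\neq j$, a point $x$ in the supports of both $f_i$ and $f_j$ gives an equation $s-s'-4^i+4^j=0$, where $s=x+4^i$ and $s'=x+4^j$ are signed powers of $4$. At most three of the four terms have the same exponent. Considering the lowest exponent whose terms do not cancel, we see that they must cancel for each exponent separately. Thus $(s,s')$ is $(4^i,4^j)$ or $(-4^j,-4^i)$, and $x$ is $0$ or $-4^i-4^j$.

For distinct $i,j,l$, the supports of $f_i,f_j,f_l$ therefore meet only in $0$, and
$$
[[f_i,f_j],f_l]=\iota([[h_i,h_j],h_l]).
$$
The subgroup $L=\{h\in K:\iota(h)\in\Lambda\}$ is normal in $K$, as one sees by conjugating with the $f_i$. It contains all triple commutators of generators, since each generator has infinitely many indices. So $K/L$ is nilpotent and perfect, and $L=K$.
\end{proof}

Let $\rho:W_3\to\Lambda$ send $a_1,a_2,a_3$ to $f,b,c$, and put
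\begin{equation} \label{defN}
N=\{w\in W_\infty:\ \rho\varphi(w)=e\ \mbox{ for all }\ \varphi:\NN\to[3]\}.
\end{equation}
This is an invariant normal subgroup. Let $G_n$ and $\Gamma_n$ be attached to it by Theorem \ref{semidirect}. The maps $\rho\varphi$, $\varphi:[n]\to[3]$, embed $\Gamma_n$ in a product of $3^n$ copies of $\Lambda$. Although $\Gamma_3$ maps onto $\Lambda$, it is not clear that it contains $K$. The relations in Lemma \ref{lambda} were chosen to ensure this.

\begin{lemma} \label{survive}
There is a subgroup $K_1\subset\Gamma_3$ that is mapped isomorphically onto $\iota(K)$ by $\rho$ and is killed by $\rho\varphi$ for every $\varphi:[3]\to[3]$ other than the identity.
\end{lemma}

\begin{proof}
Let $R_\varphi=\ker(\rho\varphi)\subset W_3$. We claim that for $\varphi\neq\id$ the group
$$
Q_\varphi=\Lambda/\rho(R_\varphi)=W_3/R_\id R_\varphi
$$
is solvable. If $\varphi$ is not bijective, $W_3/R_\varphi$ is generated by at most two involutions, so the claim holds. If $\varphi$ is bijective, then $R_\varphi=\varphi^{-1}(R_\id)$. In $Q_\varphi$ the words $(a_1a_2)^2$ and $(a_1a_3)^4$ are trivial, and so are their images under $\varphi^{-1}$. If $\varphi$ does not preserve $\{1,2\}$, two different pairs of generators commute in $Q_\varphi$. One generator is then central and the other two generate a dihedral group. The only remaining case is the transposition $\varphi=(12)$, where
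$$
(a_1a_2)^2=(a_1a_3)^4=(a_2a_3)^4=e \quad\mbox{in } Q_\varphi.
$$
These relations define the symmetry group of the square tiling of the plane, which is solvable. This proves the claim.

As $K$ is perfect, $\iota(K)\subset\rho(R_\varphi)$ for each $\varphi\neq\id$. If $R,R'$ are normal subgroups of $W_3$ whose images both contain $\iota(K)$, then
$$
\iota(K)=[\iota(K),\iota(K)]\subset\rho([R,R'])\subset\rho(R\cap R').
$$
By induction, $\iota(K)\subset\rho(R)$ for $R=\bigcap_{\varphi\neq\id}R_\varphi$. Since $R\cap R_\id=N\cap W_3$, the map $\rho$ is injective on the image of $R$ in $\Gamma_3$. Let $K_1$ be the preimage of $\iota(K)$ in that image.
\end{proof}

\begin{theorem} \label{thmB}
For every countable group $H$ there is a group-theoretical category of partitions such that the following hold for all $n\geq3$.

{\rm (1)} $H$ embeds in $\Gamma_n$, so that $L(H)\subset L^\infty(G_n)$.

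{\rm (2)} $\hat G_n$ has the factorization property if and only if $H$ does.

{\rm (3)} $\hat G_n$ is hyperlinear if and only if $H$ is.
\end{theorem}

\begin{proof}
Take $K$ from Lemma \ref{perfect} and $N$ from (\ref{defN}). By Lemma \ref{survive},
$$
H\subset K\cong K_1\subset\Gamma_3\subset\Gamma_n\subset\Lambda^{3^n}.
$$
If $H$ has (P), then so do $K$, $\Lambda$ and $\Gamma_n$. If $\Gamma_n$ has (P), then so does its subgroup $H$. Now apply Corollary \ref{reduction}.
\end{proof}

\begin{corollary} \label{examples}
For each of the following statements there is a category of partitions for which it holds for all $n\geq3$.

{\rm (1)} $\hat G_n$ has the factorization property but is not residually finite.

{\rm (2)} $\hat G_n$ is hyperlinear but does not have the factorization property.

{\rm (3)} $\hat G_n$ is not hyperlinear.

\noindent In {\rm (3)} the category can be chosen finitely generated.
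\end{corollary}

\begin{proof}
For (1) take $H={\mathbb Q}$. If $\hat G_n$ were residually finite, the finitely generated group $\Gamma_n\supset{\mathbb Q}$ would be residually finite by Malcev's theorem, which is impossible. For (2) and (3) take the groups of \cite{Thom} and \cite{ALT}.

Write a category as in (3) as an increasing union of finitely generated group-theoretical categories $\cC^{(j)}$. The corresponding subgroups $N^{(j)}$ increase to $N$. So every finite part of the multiplication table of $\Gamma_3$ occurs in $\Gamma_3^{(j)}$ for large $j$. Hyperlinearity depends only on these finite parts, and hence some $\Gamma_3^{(j)}$ is not hyperlinear. Neither is $\Gamma_n^{(j)}\supset\Gamma_3^{(j)}$ for $n\geq3$.
\end{proof}

\begin{remark}
The bound $n\geq3$ is sharp. The group $W_2$ is amenable, so by Theorem \ref{thmA} and Corollary \ref{reduction}, $\hat G_2$ has the factorization property for every category of partitions.
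\end{remark}

\section{Factorization Property and Monoidal Equivalence}

In this section we twist one of the quantum groups of Section 4 by a cocycle.

We recall the twisting construction (see \cite{Bich,BdRV}). A surjection of Hopf $*$-algebras $\cA_G\to\CC[\Gamma]$ gives $\cA_G$ a left and a right $\Gamma$-grading. Let $\psi:\Gamma\times\Gamma\to{\mathbb T}$ be a normalized $2$-cocycle. For $x,y$ of bidegrees $(g,g')$ and $(h,h')$ put
\begin{equation} \label{twist}
x\cdot y=\psi(g,h)\overline{\psi(g',h')}\,xy, \qquad
x^\star=\overline{\psi(g,g^{-1})}\psi(g',g'^{-1})\,x^*.
\end{equation}
With the same coproduct and Haar functional, this is the Hopf $*$-algebra of a compact quantum group $G_\psi$ that is monoidally equivalent to $G$.

From now on $K={\rm Sp}_6(\ZZ)$. This group is residually finite and has property (T). It is perfect and generated by involutions, being a quotient of the mapping class group of genus three \cite{MP}. Let $\tilde K$ be its preimage in the connected threefold cover of ${\rm Sp}_6({\mathbb R})$. By Deligne's theorem \cite{Del}, every subgroup of finite index in $\tilde K$ contains the kernel $\ZZ_3$ of $\tilde K\to K$. We keep the notation $\Lambda$, $\rho$, $\Gamma_3$ and $K_1$ of Section 4 for this choice of $K$.

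\begin{lemma} \label{extend}
There is a central extension of $\Lambda$ by $\ZZ_3$ whose restriction to $\iota(K)$ is $\tilde K$.
\end{lemma}

\begin{proof}
Each $h_i$ has a unique lift to an involution $\tilde h_i\in\tilde K$. By Deligne's theorem no proper subgroup of $\tilde K$ maps onto $K$. So $\tilde K$ is perfect and is generated by the $\tilde h_i$. Form $\tilde f$ and $\tilde\Lambda=\langle\tilde f,b,c\rangle\subset\tilde K^\ZZ\rtimes D$ as before. By Lemma \ref{lambda}, $\tilde\Lambda$ contains $\iota(\tilde K)$.

Let $Z$ be the kernel of $\tilde\Lambda\to\Lambda$. An element $z\in Z$ is a function $\ZZ\to\ZZ_3$, and it is a product of translates of $\tilde f$. The supports of two different translates meet in a finite set. Outside a finite set, each value of $z$ is therefore a power of an involution, and hence trivial. So we can define $s:Z\to\ZZ_3$ by adding the values of $z$. This homomorphism is invariant under conjugation by $\tilde\Lambda$, and it is bijective on $\iota(\ZZ_3)$. Thus $\tilde\Lambda/\ker s$ is the required extension.
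\end{proof}

\begin{theorem} \label{thmC}
There are monoidally equivalent compact matrix quantum groups $G$ and $G'$ of Kac type, with $G\subset O_3^+$ easy, such that $\hat G$ has the factorization property and $\hat{G'}$ does not.
\end{theorem}

\begin{proof}
Let $G=G_3$. Since $K$ is residually finite, $\Lambda$ and $\Gamma_3$ have the factorization property, and so does $\hat G$. Represent the extension of Lemma \ref{extend} by a normalized cocycle with values in the cube roots of unity. Pull it back along $\rho$ to a cocycle $\psi$ on $\Gamma_3$, and let $G'=G_\psi$.

The generator $u_{ij}$ has bidegree $(g_i,g_j)$. By Theorem \ref{semidirect}, $g\otimes\delta_\sigma$ then has bidegree $(g,\sigma^{-1}(g))$, where $S_3$ acts on $\Gamma_3$ by permuting the generators. So (\ref{twist}) shows that $\cA_{G'}$ is the direct sum, over $\sigma\in S_3$, of the group algebras of $\Gamma_3$ twisted by
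$$
\omega_\sigma(g,h)=\psi(g,h)\,\overline{\psi(\sigma^{-1}(g),\sigma^{-1}(h))}.
$$
The Haar state is the average of their canonical traces. In particular $G'$ is of Kac type.

Fix $\sigma\neq\id$ and let $z=1\otimes\delta_\sigma$, a central projection. By Lemma \ref{survive}, $\rho\sigma^{-1}$ kills $K_1$. Hence $\omega_\sigma=\psi$ on $K_1$, and this cocycle defines the extension $\tilde K$ of $K_1\cong K$. Represent $C(G')$ faithfully on a Hilbert space ${\mathcal H}$. The elements $h\otimes\delta_\sigma$, $h\in K_1$, then give a unitary representation $\pi$ of $\tilde K$ on $z{\mathcal H}$ in which $\ZZ_3$ acts by nontrivial scalars.

Suppose that $h_{G'}$ is amenable. Since $h_{G'}(z)=1/6$, cutting a $C(G')$-central extension of $h_{G'}$ by $z$ and normalizing gives an ${\rm Ad}\,\pi$-invariant state on $B(z{\mathcal H})$. By \cite{Bek}, the conjugation representation on the Hilbert--Schmidt operators has almost invariant vectors. It factors through $K$, so by property (T) it has a nonzero invariant vector. Thus $\pi$ commutes with a nonzero compact operator and has a finite dimensional subrepresentation. The image of $\tilde K$ in this subrepresentation is a finitely generated linear group, so it is residually finite. Therefore $\ZZ_3$ survives in a finite quotient of $\tilde K$, contrary to Deligne's theorem.
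\end{proof}

\begin{problem}
Is hyperlinearity invariant under monoidal equivalence? The proof of Theorem \ref{thmC} needs an exact representation of $\tilde K$, and we do not know whether $\hat{G'}$ is hyperlinear.
\end{problem}

\begin{problem}
Banica \cite{Ban} proved that $L^\infty(U_2^+)\cong L({\mathbb F}_2)$. Is $L^\infty(U_n^+)$ a free group factor for $n\geq3$? This would be a far stronger form of the analogy with free groups than any approximation property considered here.
\end{problem}

\end{document}
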